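\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\Af}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
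\newcommand{\vM}{\mathsf L}
\newcommand{\tp}{\mathrm t}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title{Prime Points in Orbits: the Bourgain--Gamburd--Sarnak\\ Conjecture for Linear Forms on Groups Containing a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G\neq\SL_2$ be a simply connected almost $\QQ$-simple group, and consider an irreducible representation in which the image of $G$ contains a rational straight line. We prove the Bourgain--Gamburd--Sarnak conjecture on $G(\ZZ)$ for every product of pairwise non-parallel affine forms in the matrix entries. This applies to minors, to unitary and spin groups, to $G_2$, $F_4$, $E_6$ and $E_7$, and to a class of thin groups. We deduce Zariski-density of prime points on the level sets of all split regular reduced irreducible pre-homogeneous vector spaces whose group is not a product of copies of $\SL_2$, with two exceptions. One exception, the space of symmetric matrices, is treated separately, as are the adjoint orbits of $F_4$, $E_6$, $E_7$ and $E_8$. The proofs rest on a general criterion, which asks for a cylinder in $G$ along which the given forms make up a polynomial progression.
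\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}\label{sec:intro}

Dirichlet's theorem says that an affine form on $\ZZ$ takes infinitely many prime values unless a congruence forbids it. The theorem of Green, Tao and Ziegler \cite{GT,GTZ} says the same of any number of affine forms on $\ZZ^n$ simultaneously, provided no two of them are parallel. From the point of view proposed by Sarnak \cite{Sa}, both are statements about orbits of a group of translations, and one would like to have them for orbits of simple groups as well.

Let $G$ be an algebraic group of matrices defined over $\QQ$, let $\Lambda\subset G(\ZZ)$ be a Zariski-dense subgroup, and let $f\in\QQ[G]$ take integer values on $\Lambda$. The pair $(\Lambda,f)$ is \emph{primitive} if for every $q\geq1$ some value of $f$ on $\Lambda$ is coprime to $q$. The \emph{saturation number} $r_0(\Lambda,f)$ is the least $r$ such that $f(\gamma)$ has at most $r$ prime factors for a Zariski-dense set of $\gamma\in\Lambda$. Primes may have either sign. If $G$ is semi-simple and simply connected, then $\QQ[G]$ and $\CC[G]$ are unique factorization domains whose units are constants.

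\begin{conjecture*}[Bourgain, Gamburd, Sarnak {\cite[Conj.~1.4]{BGS}}]
Let $G$ be simply connected and absolutely almost simple. If $(\Lambda,f)$ is primitive and $f$ has $k\geq1$ irreducible factors in $\QQ[G]$, then $r_0(\Lambda,f)=k$.
\end{conjecture*}

The basic case is that of the product of the coordinates on a linear orbit, where the conjecture predicts that \emph{prime points}, those with all coordinates prime, are Zariski-dense. Nevo and Sarnak \cite{NS} proved this for $n\times n$ matrices of given determinant, $n\geq3$. Horesh and Nevo \cite{HN} added three more families: level sets of the Pfaffian, of certain quadratic forms, and of a symplectic invariant of rectangular matrices. Both papers expand the defining polynomial along a row or column, and so depend on special coordinates. The circle method handles quadrics in at least nine variables \cite{Zh}, and generic ones in eight \cite{Gr}. For a single matrix entry on thin subgroups of $\SL_2(\ZZ)$ of large critical exponent, see \cite{BK}.

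Our goal is a theorem which requires neither a defining equation nor special coordinates, and which allows any number of forms. We call functions $f_1,\dots,f_k$ on a variety \emph{non-parallel} if each is non-constant and $1,f_i,f_j$ are linearly independent whenever $i\neq j$.

\begin{mainthm}\label{thm:A}
Let $G$ be a simply connected almost $\QQ$-simple group other than $\SL_2$. Let $\rho:G\to\GL(V)$ be a representation, irreducible over $\QQ$, such that $\rho(G)\subset\End(V)$ contains an affine line defined over $\QQ$. Let $f_1,\dots,f_k\in\QQ[G]$ be non-parallel and affine-linear in the entries of $\rho$, and put $f=f_1\cdots f_k$. If $\Lambda$ has finite index in $G(\ZZ)$ and $(\Lambda,f)$ is primitive, then the $f_i$ are irreducible and
\[
r_0(\Lambda,f)=k.
\]
The same holds for every Zariski-dense $\Lambda\subset G(\ZZ)$ which meets the unipotent group $N$ of Section~\ref{sec:line} in a Zariski-dense subgroup.
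\end{mainthm}

The hypothesis on $\rho$ means that some non-zero rational element of the Lie algebra acts on $V$ with square zero. It holds in the following cases:
\begin{enumerate}
\item all fundamental representations of $\SL_n$ and $\Sp_{2n}$, so that on $\SL_n$ the $f_i$ may be any affine combinations of the minors of a fixed size;
\item the defining representations of $\SL_m(D)$, for $m\geq2$ and $D$ a number field or a division algebra, and of the special unitary groups of isotropic Hermitian forms;
\item the spin representations of isotropic quadratic forms in at least five variables, and the vector representation if the Witt index is at least two;
\item the representations of dimensions $7$, $26$, $27$, $56$ of the split groups $G_2$, $F_4$, $E_6$, $E_7$.
\end{enumerate}
The last sentence of the theorem gives thin examples. If $G(\RR)$ is $\Spin(n,1)$ with $n\geq3$ or $\SU(n,1)$ with $n\geq2$, then sufficiently deep congruence subgroups of $N$ and of its opposite generate a Zariski-dense subgroup of infinite index in $G(\ZZ)$.

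We turn to orbits. Let $x\in V(\QQ)$ and $\cO=\Lambda x$. We say that \emph{the linear conjecture holds on $\cO$} if, for all non-parallel rational affine forms $\psi_1,\dots,\psi_k$ on $V$ whose product is integral and primitive on $\cO$, the function $f(g)=\prod_i\psi_i(gx)$ has $r_0(\Lambda,f)=k$. In the setting of Theorem~\ref{thm:A} the linear conjecture holds on every non-zero orbit, since such an orbit spans $V$ affinely.

The homogeneous examples of \cite{HN} all come from pre-homogeneous vector spaces. For these we prove the following.

\begin{mainthm}\label{thm:B}
Let $G$ be a split, semi-simple, simply connected $\QQ$-group, and let $V$ be an irreducible representation in which $G$ and the scalars together have an open orbit. Suppose that the image of some simple factor $G_1\neq\SL_2$ contains a rational line.
\begin{enumerate}
\item The linear conjecture holds on $\Lambda x$ for every rational $x$ in the open orbit and every $\Lambda$ of finite index in $G(\ZZ)$.
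\item Suppose that $V$ is regular, with irreducible invariant $\Delta$. Fix any rational basis of $V$ and any $m\neq0$. Prime points are Zariski-dense in $\{\Delta=m\}$ if and only if, for every $q\geq 1$, this variety has an integral point with all coordinates coprime to $q$.
\end{enumerate}
\end{mainthm}

Sato and Kimura \cite{SK} divide the regular reduced irreducible pre-homogeneous vector spaces into $29$ types. Comparing their list with (1)--(4), one finds that Theorem~\ref{thm:B} applies to all those whose group is not a product of copies of $\SL_2$, except for symmetric matrices and pairs of ternary quadratic forms. It covers, for instance, the cubic invariant of $E_6$, the quartic invariant of $E_7$, and the discriminant of degree $40$ on $\QQ^4\otimes\bigwedge^2\QQ^5$.

Symmetric matrices form the one infinite family not treated in \cite{HN}. Here the image of the group contains no line, but many orbits do.

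\begin{mainthm}\label{thm:C}
Let $n\geq3$, and let $\SL_n$ act on symmetric matrices by $g\cdot S=gSg^{\tp}$.
\begin{enumerate}
\item If $S$ is rational, non-singular and isotropic over $\QQ$, then the linear conjecture holds on $\Lambda\cdot S$ for every $\Lambda$ of finite index in $\SL_n(\ZZ)$.
\item Let $m\neq0$ be an integer, with $3\nmid m$ if $n=3$. Prime matrices are Zariski-dense among symmetric matrices of determinant $m$ if and only if $m\equiv0\pmod{2^{n-1}}$.
\end{enumerate}
\end{mainthm}

The group $E_8$ has no representation to which Theorem~\ref{thm:A} applies. Its adjoint orbits are nevertheless within reach.

\begin{mainthm}\label{thm:D}
Let $G$ be split and simply connected of type $F_4$, $E_6$, $E_7$ or $E_8$, and let $\Lambda$ have finite index in $G(\ZZ)$. The linear conjecture holds on $\Ad(\Lambda)x$ for every rational non-nilpotent element $x$ of the Lie algebra.
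\end{mainthm}

\begin{rem}
Linear equations in primes were already applied to an orbit in \cite{BGS,Sa}, to study areas of Pythagorean triangles. That approach needs a plane of points. A group such as $\SU(2,1)$ instead provides a \emph{parabolic cylinder}, on which the $f_i$ become quadratic progressions. Primes in polynomial progressions were counted by Tao and Ziegler \cite{TZ} when all the differences have the top degree, and we use the quantitative approach of Matthiesen, Ter\"av\"ainen and Wang \cite{MTW}. What is new here is the geometry: a single line in $G\neq\SL_2$ always produces a plane or a cylinder on which this degree condition holds.
\end{rem}

\paragraph*{Connection to the Bourgain--Gamburd--Sarnak conjecture.}
For absolutely almost simple $G$, Theorem~\ref{thm:A} is a case of the conjecture exactly as stated. The full conjecture remains open, and none of the three main restrictions can be removed without solving a classical problem.
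\begin{itemize}
\item Allowing parallel factors admits $g_{11}(g_{11}+2)$, the twin prime problem.
\item Dropping the line admits $g_{11}^2+1$, which is affine-linear in the entries of the symmetric square.
\item Allowing $G=\SL_2$ admits the equation $p_1p_2-p_3p_4=2$ in primes.
\end{itemize}
Our method also says nothing about groups $\Lambda$ without unipotent elements.

\section{The method of proof: prime points on cylinders}\label{sec:method}

All the primes in this paper are supplied by the next theorem. For $d=1$ it follows from \cite{GT,GTZ}, and when all $a_i=1$ it follows from \cite{TZ}. We need arbitrary $a_i$, and we obtain this by the method of \cite{MTW}.

\begin{thm}\label{thm:primes}
Let $d\geq1$, and let $\psi_i(s,t)=a_it+P_i(s)\in\ZZ[s,t]$ for $1\leq i\leq k$. Assume that $a_i\neq0$, that $\deg P_i\leq d$, and that $\deg(a_jP_i-a_iP_j)=d$ for $i\neq j$. If no prime divides all the values of $\psi_1\cdots\psi_k$, then the points of $\ZZ^2$ at which every $\psi_i$ is prime are Zariski-dense in $\Af^2$.
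\end{thm}

We quote two results on the normalized Gowers norms $U^r$.

\begin{fact}[Peluse \cite{Pe}; {\cite[Prop.~3.1]{MTW}}]\label{fact:vn}
Fix $k\geq2$, polynomials $R_1,\dots,R_k\in\ZZ[m]$ with $\deg(R_i-R_j)=d\geq1$ for $i\neq j$, and a large constant $C'$. There are $r\geq2$ and $c>0$ such that any functions $\theta_i$ bounded by $1$ and supported in $J=[-C'M^d,C'M^d]$ satisfy
\[
\Big|\sum_{1\leq m\leq M}\sum_{t\in\ZZ}\prod_{i}\theta_i(t+R_i(m))\Big|\ll M^{d+1}\Big(M^{-1}+\min_j\|\theta_j\|_{U^r(J)}\Big)^{c}.
\]
\end{fact}

Write $\vM$ for the von Mangoldt function. Given $X$, let $W$ be the product of the primes below $\exp((\log X)^{1/10})$, and put $\vM^\sharp(u)=\frac{W}{\varphi(W)}1_{(u,W)=1}$.

\begin{fact}[Leng]\label{fact:leng}
For all $r$ and $B$ one has $\|\vM-\vM^\sharp\|_{U^r[1,X]}\ll_{r,B}(\log X)^{-B}$.
\end{fact}

This is \cite[Thm.~6]{Le}, with the contribution of a possible Siegel zero removed by \cite[Thm.~2.5]{TT} and Siegel's theorem; see also \cite[\S4]{MTW}.

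\begin{proof}[Proof of Theorem \ref{thm:primes}]
Let $A=|a_1\cdots a_k|$. By the Chinese Remainder Theorem there is a point $(s_0,t_0)$ at which $\prod\psi_i$ is coprime to $A$. Substitute $s=s_0+Am$, and translate $t$ by an integer polynomial in $m$. This brings the forms to the shape
\[
\psi_i=a_i(t+R_i(m))+b_i,\qquad R_i\in\ZZ[m],\quad R_1=0,\quad\deg(R_i-R_j)=d\quad(i\ne j),
\]
and their product still has no fixed prime divisor. For $k=1$ we conclude by Dirichlet's theorem, so let $k\geq2$.

Let $M$ be large and $T=M^d$. Fix an integer $C\geq1$ such that $|R_i(m)|\leq CT$ for $1\leq m\leq M$. Put $I_1=(2CT,3CT]$, $I_i=(CT,4CT]$ for $i>1$, and $X=5ACT$. Define
\[
\theta_i(u)=\vM(|a_iu+b_i|)1_{I_i}(u),\qquad\theta_i^\sharp(u)=\vM^\sharp(|a_iu+b_i|)1_{I_i}(u).
\]
These functions are $O(\log X)$. Up to an affine change of variable, $\theta_i-\theta_i^\sharp$ is the restriction of $\vM-\vM^\sharp$ to an arithmetic progression in $[1,X]$. Such a restriction increases a Gowers norm by a factor $O(\log X)$ at most. Indeed, the indicator of a progression is a combination of linear phases with coefficients of total size $O(\log X)$, and linear phases preserve $U^r$ for $r\geq2$. So Facts \ref{fact:vn} and \ref{fact:leng} allow us to replace the $\theta_i$ by the $\theta_i^\sharp$ one at a time, which gives, for every $B$,
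\begin{equation}\label{eq:compare}
\sum_{m\leq M}\sum_{t\in I_1}\prod_i\vM(|\psi_i|)=\sum_{m\leq M}\sum_{t\in I_1}\prod_i\vM^\sharp(|\psi_i|)+O_B\big(MT(\log M)^{-B}\big).
\end{equation}

Let $\omega(e)$ be the number of zeros of $\prod\psi_i$ in $(\ZZ/e\ZZ)^2$. Then $\omega(p)<p^2$ for all primes $p$, and $\omega(p)\leq kp$ for $p\nmid A$. For square-free $e\leq M^{1/4}$, the number of pairs $(m,t)$ in our box with $e\mid\prod\psi_i$ is $CMT\omega(e)/e^2+O(eT)$. By the fundamental lemma of the sieve \cite[Lemma~6.3]{IK}, the sum on the right of \eqref{eq:compare} is
\[
(1+o(1))\,CMT\prod_{p\mid W}\Big(1-\frac{\omega(p)}{p^2}\Big)\Big(1-\frac1p\Big)^{-k}\gg MT.
\]
Proper prime powers contribute $O(MT^{2/3})$ to the left side. Hence all the $\psi_i$ are prime at $\gg MT(\log M)^{-k}$ points of the box. A non-zero polynomial vanishes at only $O(T)$ of its points, and Zariski-density follows.
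\end{proof}

\section{Congruence conditions: the general criterion}\label{sec:criterion}

In this section $G$ is any semi-simple simply connected $\QQ$-group, and $\g$ is its complex Lie algebra. We assume that $\Lambda$ is Zariski-dense and satisfies:
\begin{itemize}
\item[(U)] the one-parameter subgroups through the unipotent elements of $\Lambda$ generate $G$.
\end{itemize}
These subgroups always generate a connected normal $\QQ$-subgroup. So (U) holds if $G$ is almost $\QQ$-simple and $\Lambda$ contains a unipotent element other than $1$. It also holds if $G$ is split and $\Lambda$ has finite index in $G(\ZZ)$.

\begin{defn}\label{def:cyl}
A \emph{separating cylinder} for $f_1,\dots,f_k\in\QQ[G]$ is a $\QQ$-morphism $\nu:\Af^2\to G$ such that:
\begin{enumerate}
\item $\nu(0,t)$ is a one-parameter unipotent subgroup, and $\nu(D\ZZ^2)\subset\Lambda$ for some integer $D\geq1$;
\item $f_i(g\,\nu(s,t))=a_i(g)t+P_i(g,s)$, where $a_i\in\QQ[G]$ is non-zero;
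\item for some $d\geq1$, each $P_i$ has degree at most $d$ in $s$, and $a_jP_i-a_iP_j$ has degree exactly $d$ in $s$ for $i\neq j$.
\end{enumerate}
\end{defn}

\begin{mainthm}\label{thm:E}
Assume \textup{(U)}. Let $f=f_1\cdots f_k$, where the $f_i$ are irreducible in $\QQ[G]$ and admit a separating cylinder. If $(\Lambda,f)$ is primitive, then $r_0(\Lambda,f)=k$.
\end{mainthm}

Primitivity on $\Lambda$ does not imply primitivity on a given translate of the cylinder. The following lemma, proved in the Appendix, provides enough good translates.

\begin{lem}\label{lem:coprime}
Assume \textup{(U)}, and let $(\Lambda,f)$ be primitive. Let $a$ be a polynomial in the matrix entries with integer coefficients, coprime to $f$ in $\QQ[G]$. Then $\gcd(f(\gamma),a(\gamma))=1$ for a Zariski-dense set of $\gamma\in\Lambda$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:E}]
Rescale the $f_i$ to have integer coefficients, so that $f=\frac uv f_1\cdots f_k$ with positive integers $u,v$. If $f(\gamma)\neq0$ has fewer than $k$ prime factors, then some $f_i(\gamma)$ divides $v$, because $\prod f_i(\gamma)$ divides $vf(\gamma)$. Such $\gamma$ lie on a proper subvariety, so $r_0\geq k$.

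For the reverse inequality, rescale $s$ and $t$ so that $\nu$ has entries in $\ZZ[s,t]$ and $\nu(\ZZ^2)\subset\Lambda$. The $a_i$ then have integer coefficients. Since $f_i(g\nu(0,t))=f_i(g)+a_i(g)t$ and $\nu(0,t)$ is a group, $a_i(g\nu(0,t))$ has degree $0$ in $t$. On the other hand $f_j(g\nu(0,t))$ has degree $1$. Hence no $f_j$ divides any $a_i$.

Let $q_1=k!\,uv$ and $a=q_1a_1\cdots a_k$. By Lemma \ref{lem:coprime} there is a Zariski-dense set of $\gamma\in\Lambda$ with $\gcd(f(\gamma),a(\gamma))=1$ at which $f$, $a$ and the leading coefficients of all the $a_jP_i-a_iP_j$ $(i\ne j)$ are non-zero. Fix such a $\gamma$.

Let $e_i$ be the largest divisor of $f_i(\gamma)$ composed of primes dividing $q_1$. As $f(\gamma)$ is coprime to $q_1$, we have $\frac uv e_1\cdots e_k=1$. Put $q=q_1e_1\cdots e_k$ and
\[
\psi_i(s,t)=e_i^{-1}f_i\big(\gamma\,\nu(qs,qt)\big)\in\ZZ[s,t],\qquad\text{so that}\qquad f\big(\gamma\,\nu(qs,qt)\big)=\psi_1\cdots\psi_k.
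\]
We claim that no prime $p$ divides all values of this product. If $p\nmid f(\gamma)$, evaluate at $(0,0)$. If $p\mid f(\gamma)$, then $p>k$ and $p\nmid qa_i(\gamma)$ for all $i$. So $\prod\psi_i(0,t)$ has degree exactly $k<p$ modulo $p$, and cannot vanish on all of $\FF_p$.

By Theorem \ref{thm:primes}, the Zariski closure of the set of elements of $\Lambda$ at which $f$ has exactly $k$ prime factors contains $\gamma\,\nu(\Af^2)$, and in particular contains $\gamma$. These $\gamma$ are dense, so $r_0\leq k$.
\end{proof}

\section{Separating linear forms}\label{sec:sep}

We collect three tools for verifying the hypotheses of Theorem \ref{thm:E}. All are stated over $\CC$. The first reduces a question about arbitrary linear forms to one about extreme weights.

\begin{lem}\label{lem:borel}
Let a connected linear algebraic group with Borel subgroup $B$ act on a vector space $M$, and let $\fa\subset M$ be a subspace. Suppose that every $B$-stable $r$-dimensional subspace of $M^*$ restricts injectively to $\fa$. Then any $r$ independent linear forms on $M$ remain independent on some translate of $\fa$.
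\end{lem}

\begin{proof}
The $r$-dimensional subspaces of $M^*$ which restrict injectively to no translate of $\fa$ form a closed invariant subset of the Grassmannian. If this subset were non-empty, Borel's fixed point theorem would provide a $B$-fixed point in it.
\end{proof}

For $X\in\g$ and $\phi\in\CC[G]$ we write $(X\phi)(g)=\frac{d}{dt}\phi(g\exp tX)|_{t=0}$.

\begin{lem}\label{lem:irred}
Let $\cE\subset\g$ be an irreducible variety of nilpotent elements. Let $\phi\in\CC[G]$ be non-constant, and suppose that $\phi(g\exp tE)$ has degree at most $1$ in $t$ for all $g\in G$ and $E\in\cE$. In any factorization $\phi=\phi'\phi''$, one of the factors is annihilated by all of $\cE$. In particular, $\phi$ is irreducible if $\cE$ generates $\g$.
\end{lem}

\begin{proof}
The degree in $t$ is additive on polynomials over the domain $\CC[G\times\cE]$.
\end{proof}

\begin{lem}\label{lem:diff}
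Let $f_1,f_2\in\CC[G]$ be non-parallel. Suppose that on some curve $g_0\exp(tE)$ both are affine in $t$, and $f_1$ is non-constant. Then for generic $g$ the linear forms $X\mapsto(Xf_1)(g)$ and $X\mapsto(Xf_2)(g)$ on $\g$ are independent.
\end{lem}

\begin{proof}
Otherwise the closure of the image of $(f_1,f_2):G\to\Af^2$ is an irreducible curve. It contains a line, so it is that line, and $1,f_1,f_2$ are dependent.
\end{proof}

\section{Groups containing a line}\label{sec:line}

Let $G$ and $V$ be as in Theorem \ref{thm:A}. We identify $\g$ with its image in $\End(V)\otimes\CC$ and omit $\rho$ from the notation.

\subsection{The grading}

After a translation, the given line is $\{1+tC\}$ with $C\neq0$ rational. Its points have determinant $1$, so $C$ is nilpotent. Moreover $(1+tC)^{-1}C\in\g$ for all $t$, so all positive powers of $C$ lie in $\g$. The last non-zero power is a rational element $E\in\g$ with $E^2=0$.

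By the Jacobson--Morozov theorem, $E$ belongs to a rational $\mathfrak{sl}_2$-triple $(E,H,F)$ in $\g$. Since $E^2=0$, the eigenspace decompositions under $H$ are
\[
V\otimes\CC=V_{-1}\oplus V_0\oplus V_1,\qquad\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2.
\]
Put $\n=\g_1\oplus\g_2$, and let $N=\exp\n\subset G$. For products of operators on $V$, the grading gives
\[
\n\,\g_2=\g_2\,\n=0,\qquad\n^3=0,\qquad HE=E.
\]
Therefore
\begin{equation}\label{eq:exp}
\exp(sY+tZ)=1+sY+\tfrac12s^2Y^2+tZ\qquad(Y\in\n,\ Z\in\g_2).
\end{equation}
We assume from now on that $\Lambda$ is Zariski-dense in $G$ and that $\Lambda\cap N$ is Zariski-dense in $N$. Both are automatic if $\Lambda$ has finite index. Then $\Lambda\cap N$ has finite index in $N(\ZZ)$, so every element of $N(\QQ)$ has a positive power in $\Lambda$.

Let $\cA$ be the complex span of $\rho(G)$. Since $V$ is irreducible over $\QQ$, this is a product of matrix algebras which the Galois group permutes transitively. We will use two consequences:
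\begin{itemize}
\item[(a)] the elements $gEh$, for $g,h\in G$, span $\cA$;
\item[(b)] a non-zero rational linear form on $\cA$ vanishes on no non-zero two-sided ideal.
\end{itemize}

\subsection{Separation to first order}

Put $\fa=\g_2$ if $\dim\g_2\geq2$, and $\fa=\n$ otherwise. The next lemma is where $\SL_2$ is excluded.

\begin{lem}\label{lem:first}
Two independent rational linear forms on $\g$ remain independent on some conjugate of $\fa$.
\end{lem}

\begin{proof}
Suppose first that $\g$ is simple. Since $G$ is isotropic and is not $\SL_2$, the rank of $\g$ is at least $2$. We have $\dim\fa\geq2$, for otherwise $\g$ would be the direct sum of $\langle E,H,F\rangle$ and its centralizer. Choose a Cartan subalgebra containing $H$, and simple roots for which $H$ is dominant. Let $\theta$ be the highest root.

Consider the simple roots $\alpha$ such that $\theta-\alpha$ is a root. There is exactly one, except in type $A$, where there are two, interchanged by the opposition involution. This involution fixes $H$, because $H$ is conjugate to $-H$. So $(\theta-\alpha)(H)$ does not depend on $\alpha$. Every root other than $\theta$ lies below one of the roots $\theta-\alpha$. As $\dim\fa\geq2$, it follows that $\fa$ contains the root spaces of $\theta$ and of each $\theta-\alpha$.

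Identify $\g^*$ with $\g$ by the Killing form. A plane stable under the negative Borel subgroup contains the lowest root space, together with a weight vector sent onto that space by a negative simple root vector. It is thus the sum of the root spaces of $-\theta$ and of some $-\theta+\alpha$. Such a plane restricts injectively to $\fa$, and Lemma \ref{lem:borel} applies.

Now suppose that $\g=\bigoplus\g^\sigma$ has several simple factors. The Galois group permutes them transitively, so all the components $E^\sigma\in\g_2$ are non-zero, and $\fa=\g_2$. Let $\ell,\ell'$ be non-zero rational forms which are dependent on every conjugate of $\g_2$. The $E^\sigma$ can be conjugated independently, and the conjugates of $E^\sigma$ span $\g^\sigma$. Hence $\ell(X)\ell'(X')=\ell'(X)\ell(X')$ for $X\in\g^\sigma$, $X'\in\g^\tau$ and $\sigma\neq\tau$. Being rational, $\ell$ is non-zero on every factor. It follows that $\ell'$ is a multiple of $\ell$.
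\end{proof}

\subsection{Separation to second order}

Suppose that $\g_2=\CC E$, so that $\g$ is simple. The term $s^2Y^2$ in \eqref{eq:exp} must now be taken into account. Let $\cT$ be the span of $E$ and of the operators $Y^2$ with $Y\in\g_1$. We show that this term either can be absorbed into $t$, or separates \emph{every} pair of forms.

\begin{lem}\label{lem:second}
Suppose that $\g_2=\CC E$ and $\dim\cT\geq2$. Let $\ell_1,\ell_2$ be independent rational linear forms on $\cA$. Then there are $g,h\in G$ and $Y\in\g_1$ such that
\[
\ell_1(gEh)\,\ell_2(gY^2h)\neq\ell_2(gEh)\,\ell_1(gY^2h).
\]
\end{lem}

\begin{proof}
\emph{Step 1: $\cT=\g_0E$.} By polarization, and because $[\g_1,\g_1]\subset\CC E$, the space $\cT$ is spanned by $E$ and the products $YY'$ with $Y,Y'\in\g_1$. The subalgebra generated by $\g_{\pm1}$ and $\g_{\pm2}$ is an ideal, hence equals $\g$. Thus $\g_0=[\g_{-1},\g_1]+\CC H$. Taking the commutator of the relation $YE=0$ with $F'\in\g_{-1}$ gives
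\[
[F',Y]\,E=-Y\,[F',E].
\]
Since $[\g_{-1},E]=\g_1$ and $HE=E$, the claim follows.

\emph{Step 2: functions annihilated by $\n$.} Let $\phi\in\CC[G]$ be a non-zero $H$-eigenvector with $\n\phi=0$. By the representation theory of $\mathfrak{sl}_2$, its eigenvalue is a non-negative integer. If the eigenvalue is $0$, then $F\phi=0$ as well. Now $F$ and $\n$ generate $\g$, since $[F,\g_1]=\g_{-1}$, so in this case $\phi$ is constant.

Any factor of $\phi$ is again an $H$-eigenvector annihilated by $\n$, because $H$ grades the domain $\CC[G]$ and $\n$ acts by locally nilpotent derivations. Consequently $\phi$ is irreducible if its eigenvalue is $1$.

\emph{Step 3.} Suppose that the lemma fails. By (a), the ratio $\ell_1(gEh)/\ell_2(gEh)$ is not constant. We may assume that it depends on $g$, since passing to the dual representation interchanges the roles of $g$ and $h^{-1}$. For generic $h$, the functions $\phi_i(g)=\ell_i(gEh)$ are then non-zero and non-proportional. They satisfy $\n\phi_i=0$ and $H\phi_i=\phi_i$, so they are irreducible by Step 2.

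Let $X\in\g_0$. Then $(X\phi_i)(g)=\ell_i(gXEh)$, and $XE\in\cT$ by Step 1. The failure of the lemma therefore gives
\[
\phi_1\cdot X\phi_2=\phi_2\cdot X\phi_1.
\]
By unique factorization, $\phi_1$ divides $X\phi_1$. The quotient is annihilated by $\n$ and by $H$, so it is a constant $\chi$. This constant is a root of the minimal polynomial of $X$ on $V$, so a single value of $\chi$ occurs for a Zariski-dense set of $h$. For that value,
\[
\ell_1\big(g\,(X-\chi)E\,h\big)=0\qquad\text{for all }g,h\in G.
\]
By (b), $XE=\chi E$. As $X\in\g_0$ was arbitrary, Step 1 yields $\cT=\CC E$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

\begin{prop}\label{prop:cyl}
Any non-parallel $f_1,\dots,f_k\in\QQ[G]$ which are affine-linear in the entries of $\rho$ admit a separating cylinder. It can be chosen so that $\rho(\nu(s,t))$ is the sum of $t$ times a constant matrix and a polynomial of degree at most $d$ in $s$.
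\end{prop}

\begin{proof}
Write $f_i=\ell_i+c_i$ with $c_i\in\QQ$. The $\ell_i$ are non-zero, pairwise independent rational linear forms on $\cA$. By (a), each $f_i$ is non-constant on some line $g(1+tE)h$. Lemmas \ref{lem:diff} and \ref{lem:first}, applied at a rational point of $G$, now give for each $i\neq j$:
\begin{equation}\label{eq:indep}
X\mapsto\ell_i(gXh)\ \text{ and }\ X\mapsto\ell_j(gXh)\ \text{ are independent on $\fa$, for generic $(g,h)$.}
\end{equation}
We define a map $\nu_0:\Af^2\to N$, a degree $d$, and operators $Z,Y^*$, in three cases.
\begin{enumerate}
\item If $\dim\g_2\geq2$, take $Y,Z\in\g_2$ and $\nu_0=\exp(sY+tZ)=1+sY+tZ$. Put $d=1$ and $Y^*=Y$.
\item If $\dim\g_2=\dim\cT=1$, take $Y\in\g_1$ and $Z=E$. Write $Y^2=2\lambda E$, and take $\nu_0=\exp(sY+(t-\lambda s^2)E)=1+sY+tE$. Put $d=1$ and $Y^*=Y$.
\item If $\dim\g_2=1<\dim\cT$, take $Y\in\g_1$, $Z=E$ and $\nu_0=\exp(sY+tE)$. Put $d=2$ and $Y^*=\frac12Y^2$.
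\end{enumerate}
In each case $Z$ is the coefficient of $t$ in $\nu_0$, and $Y^*$ is the coefficient of $s^d$. Consider the polynomials
\[
\ell_i(gZh),\qquad\ell_i(gZh)\,\ell_j(gY^*h)-\ell_j(gZh)\,\ell_i(gY^*h)\quad(i\neq j)
\]
in $g$, $h$ and the parameters $Y,Z$. None vanishes identically: this follows from (a), together with \eqref{eq:indep} in the first two cases and Lemma \ref{lem:second} in the third. Hence we can choose $h\in\Lambda$ and rational parameters so that none vanishes identically in $g$.

Put $\nu=h^{-1}\nu_0h$. Conditions (2) and (3) of Definition \ref{def:cyl} hold by this choice. Condition (1) holds because $\exp Y$ and $\exp Z$ commute and have positive powers in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The variety $\cE=\Ad(G)E$ is irreducible and spans $\g$, so the $f_i$ are irreducible by Lemma \ref{lem:irred}. Condition (U) holds, and Theorem \ref{thm:E} applies with the cylinder of Proposition \ref{prop:cyl}.
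\end{proof}

\section{Varieties from pre-homogeneous vector spaces}\label{sec:pv}

Here the group may have several simple factors. The cylinder is built inside one of them, and the open orbit guarantees that the others do no harm.

\begin{proof}[Proof of Theorem \ref{thm:B}]
(1) Write $G=G_1\times G_2$ and $V=W\otimes M$, where $W$ is an absolutely irreducible representation of $G_1$. Let $\psi_1,\dots,\psi_k$ be non-parallel affine forms on $V$ with linear parts $\dot\psi_i$, and put $f_i(g)=\psi_i(gx)$.

For $y\in V$, consider the linear forms $T\mapsto\dot\psi_i((T\otimes1)y)$ on $\End(W)$. We claim that for generic $y$ they are non-zero and pairwise independent. Indeed, $\dot\psi_i$ and $\dot\psi_j$ are independent on the span of two pure tensors $w\otimes m$ and $w'\otimes m'$. Both tensors lie in $\End(W)y$ when $y=e\otimes m+e'\otimes m'$ with $e,e'$ independent.

This open condition is invariant under scalars and under $G_1$. As $x$ lies in the open orbit, the condition holds at $y=g_2x$ for some $g_2\in G_2(\QQ)$. Apply Proposition \ref{prop:cyl} to $G_1$, $W$, $\Lambda\cap G_1$ and the functions $g_1\mapsto f_i(g_1g_2)$. By its shape, and because it commutes with $G_2$, the resulting map $\nu:\Af^2\to G_1$ is also a separating cylinder for the $f_i$ on $G$.

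It remains to see that $f_i$ is irreducible. If it is not, Lemma \ref{lem:irred} with $\cE=\Ad(G_1)E$ gives a non-constant $G_1$-invariant factor. Its zero set is a hypersurface in $G$. For $g$ on this hypersurface, $\psi_i$ vanishes on $G_1gx$, and so $\dot\psi_i$ vanishes on $\End(W)gx$. But the vectors $y$ with $\dot\psi_i(\End(W)y)=0$ form a subspace $W\otimes M'$ with $M'\neq M$, of codimension at least $\dim W\geq2$. The map $(g,c)\mapsto c\,gx$ onto the open orbit has fibres of constant dimension. So the set of such $g$ has codimension at least $2$, a contradiction. Theorem \ref{thm:E} now applies.

(2) The condition is necessary, since a Zariski-dense set of prime points contains a point with no coordinate dividing $q$.

For sufficiency, recall that the open orbit is $\{\Delta\neq0\}$. Thus $\{\Delta=m\}$ is a finite union of $G$-orbits permuted transitively by roots of unity. It is irreducible, so it is a single closed orbit. Let $\Lambda\subset G(\ZZ)$ be the stabilizer of the lattice spanned by the basis. By Borel and Harish-Chandra \cite{BHC}, the integral points of $\{\Delta=m\}$ fall into finitely many $\Lambda$-orbits.

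The product of the coordinates is primitive on at least one of these orbits. Otherwise the product of the obstructing moduli, one for each orbit, would violate the hypothesis. By part (1), the product of the coordinates has exactly $\dim V$ prime factors on a Zariski-dense subset of that orbit. Discarding the points with a coordinate equal to $\pm1$ leaves a dense set of prime points.
\end{proof}

\section{Variety of symmetric matrices of fixed determinant}\label{sec:sym}

Write $S(u,v)=u^{\tp}Sv$. Let $v\neq0$ satisfy $S(v,v)=0$, and let $v^{\tp}y=0$. Then $1+yv^{\tp}\in\SL_n$, and
\begin{equation}\label{eq:sym}
(1+yv^{\tp})\cdot S=S+y(Sv)^{\tp}+(Sv)y^{\tp}
\end{equation}
is affine in $y$. Thus each isotropic vector gives an affine space of dimension $n-1\geq2$ in the orbit.

\begin{lem}\label{lem:sym}
Let $M_1,M_2$ be self-adjoint operators for $S$, with $1,M_1,M_2$ linearly independent. There is a complex isotropic vector $v$ such that $v,M_1v,M_2v$ are independent.
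\end{lem}

\begin{proof}
Self-adjoint operators modulo scalars form an irreducible representation of $\SO(S)$. The planes in it for which the lemma fails form a closed invariant set. As in Lemma \ref{lem:borel}, it suffices to treat a plane stable under a Borel subgroup.

Write $e\circ u$ for the operator $v\mapsto S(e,v)u+S(u,v)e$. Let $e$ be a highest weight vector of $\CC^n$, so that $e\circ e$ is a highest weight vector. A stable plane is spanned by $e\circ e$ and $e\circ u$, where $u\neq0$ is the image of $e$ under a negative simple root vector. Let $v$ be the lowest weight vector with $S(e,v)=1$. Then $v$ is isotropic, $(e\circ e)v=2e$ and $(e\circ u)v=u$. Since $n\geq3$, the vectors $v,e,u$ have distinct weights, and so are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) Write $\psi_i(X)=\tr(A_iX)+c_i$ with $A_i$ symmetric, and put $f_i(g)=\psi_i(gSg^{\tp})$. The operator $M_i=g^{\tp}A_igS$ is self-adjoint for $S$, and \eqref{eq:sym} gives
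\[
f_i\big(g(1+yv^{\tp})\big)=f_i(g)+2\,y^{\tp}M_iv.
\]
In constructing the cylinder we may assume $k\geq2$, by adjoining a form. Let $i\neq j$. For generic $g$ the matrix $(gSg^{\tp})^{-1}$ is not in the span of $A_i$ and $A_j$, so $1,M_i,M_j$ are independent. By Lemma \ref{lem:sym}, for generic $g$ and generic isotropic $v$, the forms $y^{\tp}M_iv$ and $y^{\tp}M_jv$ are independent on $\{y:v^{\tp}y=0\}$.

The isotropic cone is irreducible, and its rational points are Zariski-dense because $S$ is isotropic over $\QQ$. Hence, for suitable rational $v,y,y'$, the map $\nu(s,t)=1+(sy'+ty)v^{\tp}$ is a separating cylinder with $d=1$.

The matrices $yv^{\tp}$ as in \eqref{eq:sym} form an irreducible family, and they span $\mathfrak{sl}_n$. Indeed, if $X$ is trace-orthogonal to all of them, then every isotropic vector is an eigenvector of $X^{\tp}$, and so $X$ is scalar. The $f_i$ are therefore irreducible by Lemma \ref{lem:irred}, and Theorem \ref{thm:E} applies.

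(2) Necessity is as in \cite{NS}. A dense set of prime matrices contains one with odd entries, and subtracting its first row from the others shows that $2^{n-1}\mid m$.

Conversely, let $m=2^{n-1}m'$, and take
\[
S=\begin{pmatrix}0&2\\2&m'+1\end{pmatrix}\oplus(-m')\oplus2I_{n-3}.
\]
This matrix is isotropic and has determinant $m$, and its complex orbit is the whole level set. By part (1), it suffices to show that the product of the entries is primitive on $\SL_n(\ZZ)\cdot S$. Since $\SL_n(\ZZ)$ maps onto each $\SL_n(\ZZ/q\ZZ)$, we need for each prime $p$ a basis $v_1,\dots,v_n$ of $\FF_p^n$ with all $S(v_i,v_j)\neq0$. Its determinant can then be made $1$ by scaling $v_1$.

\emph{The case $p=2$.} Here $S(u,v)=\ell(u)\ell(v)$ for a non-zero linear form $\ell$. Take a basis on which $\ell=1$.

\emph{The case $p\geq5$.} Take an orthogonal basis $e_1,\dots,e_n$ with $S(e_1,e_1)\neq0$. Put $v_1=e_1$, and $v_i=e_1+c_ie_i$ for $i>1$, where $c_i\in\{1,2\}$ is chosen so that $S(v_i,v_i)\neq0$.

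\emph{The case $p=3$.} By our assumption on $n$ and $m$, the form $S$ has rank at least $3$ modulo $3$. So it is the orthogonal sum of a non-degenerate ternary form and of lines $\langle e_i\rangle$, $i\geq4$, with $S(e_i,e_i)\in\{0,1\}$. According as its determinant is $1$ or $-1$, the ternary form has a basis $v_1,v_2,v_3$ with Gram matrix
\[
\begin{pmatrix}1&1&1\\1&2&1\\1&1&2\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}1&2&2\\2&1&2\\2&2&1\end{pmatrix}.
\]
Complete this basis by $v_i=v_1+e_i$ for $i\geq4$.
\end{proof}

\section{Adjoint orbits of exceptional groups}\label{sec:adj}

Let $G$ be as in Theorem \ref{thm:D}, and let $\kappa$ be the Killing form. In each of the four types, the highest root $\theta$ is the fundamental weight of an end node $\alpha$ of the Dynkin diagram. Both $\alpha$ and its only neighbour $\beta$ are long. Let $\Pi$ be the sum of the root spaces of $\theta$, $\theta-\alpha$ and $\theta-\alpha-\beta$.

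The space $\Pi$ is abelian, and the subgroup $\SL_3$ with simple roots $\alpha,\beta$ is transitive on its non-zero vectors. So every non-zero $Y$ in a conjugate of $\Pi$ is conjugate to a highest root vector. For such $Y$, the element $[Y,[Y,x]]$ is a fixed multiple of $\kappa(Y,x)Y$. Therefore
\begin{equation}\label{eq:adj}
\Ad(\exp Y)x=x+[Y,x]\qquad\text{for }Y\in\Pi_h:=\Ad(h)\Pi\cap x^\perp.
\end{equation}
The only three-dimensional subspace of $\g\cong\g^*$ stable under the negative Borel subgroup is the sum of the three opposite root spaces. By Lemma \ref{lem:borel}, any three independent forms on $\g$ are independent on a generic conjugate of $\Pi$. Taking $\kappa(x,\cdot)$ as one of the three, we obtain:
\begin{itemize}
\item[$(*)$] two forms which are independent on $x^\perp$ are independent on $\Pi_h$ for generic $h$.
\end{itemize}
In particular, the generic $\Pi_h$ are planes, and together they span $x^\perp$.

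\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $f_i(g)=\psi_i(\Ad(g)x)$. These functions are non-parallel, because the orbit spans $\g$ affinely. Let $\cE$ be the closure of the union of the generic $\Pi_h$. It is irreducible. It generates $\g$, because it spans a hyperplane and $\g$ has no subalgebra of codimension one. By \eqref{eq:adj} and Lemma \ref{lem:irred}, the $f_i$ are irreducible.

The forms $X\mapsto(Xf_i)(g)$ vanish on the centralizer of $x$. The form $\kappa(x,\cdot)$ does not, for otherwise $x\in[\g,x]$ and $x$ would be nilpotent. So $\g$ is the sum of $x^\perp$ and the centralizer, and restriction to $x^\perp$ creates no new linear relations among these forms.

It follows that each $f_i$ is non-constant on some curve $g\exp(tY)$ with $Y$ in a generic $\Pi_h$. Lemma \ref{lem:diff} and $(*)$ then show that, for generic $g$ and $h$, the forms $X\mapsto(Xf_i)(g)$ are non-zero and pairwise independent on $\Pi_h$. Choose $h$ rational, and let $Y,Z$ be a generic rational basis of $\Pi_h$. By \eqref{eq:adj}, $\nu(s,t)=\exp(sY+tZ)$ is a separating cylinder with $d=1$, and Theorem \ref{thm:E} applies.
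\end{proof}

\appendix

\section{Appendix: Proof of Lemma \ref{lem:coprime}}

We pull the problem back to affine space, where the following form of Ekedahl's sieve is available.

\begin{fact}[{\cite[Thm.~3.1]{Po}}]\label{fact:ekedahl}
Let $\Phi,\Psi\in\ZZ[t_1,\dots,t_r]$ be coprime over $\QQ$, and let $c_p$ be the number of their common zeros in $\FF_p^r$. The set of $t\in\ZZ^r$ with $\gcd(\Phi(t),\Psi(t))=1$ has density $\prod_p(1-c_p/p^r)$.
\end{fact}

Since $c_p=O(p^{r-2})$, this density is positive if $\Phi$ has no fixed prime divisor.

\begin{proof}[Proof of Lemma \ref{lem:coprime}]
By (U) and \cite[Prop.~2.2]{Bo}, there are unipotent $u_1,\dots,u_r\in\Lambda$ such that $\pi_0(t)=u_1^{t_1}\cdots u_r^{t_r}$ is a dominant map $\Af^r\to G$. Replacing the $u_j$ by powers, we may assume that its entries have integer coefficients. Put $\pi(t',t'')=\pi_0(t')\pi_0(t'')$.

The map $\pi_0$ is a submersion on a dense open set, and $\pi$ is a submersion as soon as $t'$ or $t''$ lies in that set. So $\pi$ is a submersion outside a subset of codimension at least $2$. Consequently, the preimage under $\pi$ of a subvariety of codimension at least $2$ has codimension at least $2$. The common zeros of $f$ and $a$ form such a subvariety. Hence, for every $\gamma_0\in\Lambda$, the polynomials $f(\gamma_0\pi(t))$ and $a(\gamma_0\pi(t))$ in $t=(t',t'')$ are coprime over $\QQ$.

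Next we choose $\gamma_0$. Let $v\geq1$ be such that $vf$ has integer coefficients, and let $L\subset\QQ[G]$ be the $\ZZ$-span of the translates $f(\gamma\,\cdot)$, $\gamma\in\Lambda$. This is a free module of finite rank, and its elements are integral on $\Lambda$. By primitivity, no translate of $f$ lies in $pL$, for any prime $p$. The map $L\to\ZZ[t]$ given by $\phi\mapsto v\,\phi\circ\pi$ is injective, so it remains injective modulo all but finitely many primes. Let $q_0$ be the product of these exceptional primes, the primes dividing $v$, and the primes not exceeding the largest degree in the image of $L$. Choose $\gamma_0\in\Lambda$ with $f(\gamma_0)$ coprime to $q_0$.

Define
\[
\Phi(t)=f\big(\gamma_0\,\pi(vq_0t)\big),\qquad\Psi(t)=a\big(\gamma_0\,\pi(vq_0t)\big).
\]
These polynomials have integer coefficients and are coprime over $\QQ$. If $p\mid q_0$, then $\Phi\equiv f(\gamma_0)\not\equiv0\pmod p$. If $p\nmid q_0$, then $\Phi$ is non-zero modulo $p$ and has degree less than $p$, so it takes a non-zero value modulo $p$. Thus $\Phi$ has no fixed prime divisor.

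By Fact \ref{fact:ekedahl}, $\gcd(\Phi(t),\Psi(t))=1$ on a subset of $\ZZ^{2r}$ of positive density, which is Zariski-dense. Its image under the dominant map $t\mapsto\gamma_0\pi(vq_0t)$ is the required subset of $\Lambda$.
\end{proof}

\end{document}
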